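\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Emu}{\mathbf{E}_\mu}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{An Elementary Proof of Continuity for Superposition Operators on Sobolev
Statistical Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On Newton's Sobolev statistical manifolds, densities are recovered from the chart by a
{\em deformed exponential} function. The associated superposition operator is known to
act continuously on a class of weighted mixed-norm spaces and on $W^{2,1}$, and to map
$W^{k,\lambda}$ continuously into $W^{k,(\lambda+1)/k}$. We give a single short proof
of these facts. It rests on one {\em unweighted} integration by parts, carried out on
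the level sets of the reference density, and needs no log-Sobolev embedding, Orlicz
spaces or smooth approximation. The proof applies to any product of identical,
symmetric, positive unimodal densities. We also show that the exponent
$(\lambda+1)/k$ is optimal, and remove log-Sobolev embedding from the construction of
the submanifold of probability measures.
\end{abstract}

\section{Introduction} \label{se:intro}

Non-parametric {\em information geometry} studies sets of measures as
infinite-dimensional manifolds. The construction of Pistone and Sempi \cite{pise} takes
the log of the density as a chart, and is modelled on an exponential Orlicz space.
Newton \cite{new12,new16} obtained manifolds modelled on Lebesgue spaces by means of
the ``balanced'' chart $p\mapsto p-1+\log p$, whose inverse, $\psi$, grows only
linearly. Evolution equations for densities on $\R^d$ call for model spaces that also
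control derivatives. Such spaces were introduced for the exponential manifold in
\cite{lopi}, and for the balanced chart in \cite{new19}. The latter paper uses Sobolev
spaces weighted by a product probability measure, $\mu$, whose marginals have tails
proportional to $\exp(-|z|^t)$, $0<t\le 2$.

The main theorem of \cite{new19} concerns the {\em superposition operator}
$a\mapsto\psi(a)$, which takes a point of the model space to the corresponding density.
It is stated there in three parts: Proposition 2, Proposition 4 and Corollary 1. (Our
numbering follows the arXiv preprint.) The operator acts continuously on spaces in
which the Lebesgue exponent of the $j$th derivatives is proportional to $1/j$, and its
range is then convex. It maps $W^{k,\lambda}(\mu)$ continuously into
$W^{k,(\lambda+1)/k}(\mu)$ whenever $k\ge2$ and $\lambda\ge k-1$. Finally, it acts
continuously on $W^{2,1}(\mu)$, and does so even if the function itself is given a
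higher Lebesgue exponent.

There is a well developed theory of such operators for Lebesgue measure. Dahlberg
\cite{dahl} showed that only linear functions act on $W^{k,\lambda}(\R^d)$ if
$1+1/\lambda<k<d/\lambda$, and Adams and Frazier \cite{adfr} avoided this degeneracy by
requiring more integrability of the first derivatives. Bourdaud \cite{bour} showed that
a function vanishing at zero acts on $W^{2,1}(\R^d)$ if its second derivative is
integrable. Continuity in both settings was established by Bourdaud and Moussai
\cite{bomo}. They integrate the critical term of the chain rule by parts along lines,
against a bounded primitive, and conclude with Scheff\'e's theorem. Related
one-dimensional inequalities appear in \cite{kape}.

The weight creates an additional difficulty. Integration by parts against $\mu$
produces the logarithmic derivative of its density, which is unbounded if $t>1$. In
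\cite{new19}, the resulting term is controlled by Orlicz duality and a log-Sobolev
embedding theorem from \cite{cips}. These are applied to mollified functions, inside a
specially constructed de la Vall\'ee Poussin function, and the mollification is then
removed by a limiting argument. We know of no other proof of the weighted theorem.

Our aim is to prove the theorem in full without this machinery. Two observations make
that possible. First, {\em the weight need never be differentiated}: we integrate by
parts on each of its level sets, with respect to Lebesgue measure, and add up the
resulting inequalities. Second, the inequality so obtained allows a {\em truncated}
power of the gradient as a test function, and this gives uniform integrability at once.
Beyond elementary integration theory, the proof uses only the absolute continuity of
Sobolev functions on lines. Its individual devices have precedents. The bounded
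primitive is that of \cite{bour,bomo}, and appears in \cite{new19} as well. The passage
from level sets to a truncated monotone weight was used for Poincar\'e inequalities by
Dyda and Kassmann \cite{dyka}. The terms of the chain rule that are not critical are
treated by H\"older's inequality, as in \cite{new19}.

Section \ref{se:modspa} defines the model spaces and proves the basic inequality,
Lemma \ref{le:key}. Section \ref{se:finite} recalls the manifolds of finite measures
and records the properties of $\psi$ that we need. The main theorem is proved in
section \ref{se:cont}, which depends only on the two lemmas preceding it. The remaining
material is supplementary. Section \ref{se:sharp} shows that the exponent
$(\lambda+1)/k$ cannot be increased. Section \ref{se:prob} deals with the only other
use of log-Sobolev embedding in \cite{new19}, which concerns the smoothness of the
manifolds of probability measures. Section \ref{se:conclu} closes with remarks on the
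scope of the method.

\section{The Model Spaces} \label{se:modspa}

Let $\varrho:\R\to(0,\infty)$ be a probability density that is even, and non-increasing
on $[0,\infty)$. Let
\[
\mu(dx):=\varrho(x_1)\cdots\varrho(x_d)\,dx,
\]
and let $\Emu$ denote integration with respect to $\mu$. All the reference measures of
\cite{new19} have this form. They satisfy further smoothness and convexity conditions,
which we shall not need, and the following tail condition, which we use only in sections
\ref{se:sharp} and \ref{se:prob}.
\begin{enumerate}
\item[(T)] For some $c,t>0$, $\varrho(z)=c\exp(-|z|^t)$ for all sufficiently large $|z|$.
\end{enumerate}

Let $k\ge1$ and $\Lambda=(\lambda_0,\ldots,\lambda_k)$, where
$\infty>\lambda_0\ge\cdots\ge\lambda_k\ge1$. The {\em mixed-norm} space
$W^{k,\Lambda}(\mu)$ consists of the functions $a$ having weak derivatives
$D^sa\in L^{\lambda_{|s|}}(\mu)$ for all multi-indices $s$ with $0\le|s|\le k$. Its
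norm is
\[
\|a\|_{W^{k,\Lambda}(\mu)}
 :=\bigg(\sum_{|s|\le k}\|D^sa\|_{L^{\lambda_{|s|}}(\mu)}^{\lambda_0}\bigg)^{1/\lambda_0}.
\]
If all the exponents equal $\lambda$, we write $W^{k,\lambda}(\mu)$ and speak of a
{\em fixed norm} space. The density of $\mu$ is bounded away from zero on bounded sets,
and so $L^1(\mu)$ embeds continuously in $L^1_{\rm loc}(dx)$. Since weak derivatives are
preserved by limits in the latter, $W^{k,\Lambda}(\mu)$ is a Banach space.

We say that a measurable function on $\R^d$ is ACL if it has a representative that is
locally absolutely continuous on almost every line parallel to a coordinate axis.
Products of ACL functions are ACL, as are locally Lipschitz functions of an ACL
function. We use the following classical fact. (See section 1.1.3 in \cite{mazy}, or
Theorem 2.1.4 in \cite{ziem}.)
\begin{enumerate}
\item[(AC)] A locally integrable function has locally integrable weak first derivatives
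if and only if it is ACL and its classical partial derivatives, $\partial_i$, are
locally integrable. The weak and classical derivatives then agree almost everywhere.
\end{enumerate}

\begin{lem} \label{le:key}
Let $w:\R\to[0,\infty)$ be continuous and Lebesgue integrable. If $a$ and $v$ are ACL
and $v\,\partial_ia\ge0$ almost everywhere, then
\begin{equation}
\Emu\, w(a)\,v\,\partial_ia\le K_w\,\Emu(|v|+|\partial_iv|),
\quad\text{where } K_w:=\frac{3\varrho(0)}{\varrho(1)}\int w(z)\,dz. \label{eq:key}
\end{equation}
\end{lem}

\begin{proof}
By Tonelli's theorem we may suppose that $d=1$. On any compact interval $I$ of length
at least one,
\begin{equation}
\sup_I|v|\le\inf_I|v|+\int_I|v'|\,dx\le\int_I(|v|+|v'|)\,dx. \label{eq:sup}
\end{equation}
Let $g(z):=\int_{-\infty}^zw(y)\,dy$, so that $0\le g\le\int w$. Integration by parts
and (\ref{eq:sup}) give
\begin{equation}
\int_Iw(a)a'v\,dx=\big[g(a)v\big]_{\partial I}-\int_Ig(a)v'\,dx
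\le3\Big(\int w\Big)\int_I(|v|+|v'|)\,dx. \label{eq:parts}
\end{equation}
For $0<c<\varrho(1)$, the level set $\{\varrho>c\}$ is a bounded interval containing
$[-1,1]$. We take its closure for $I$, and integrate (\ref{eq:parts}) over these values
of $c$. The integrands in the first and last members are non-negative, and so the
effect is to replace $\indic_I\,dx$ in both by $\bar\varrho\,dx$, where
$\bar\varrho:=\min\{\varrho,\varrho(1)\}$. Since
$\bar\varrho\le\varrho\le(\varrho(0)/\varrho(1))\bar\varrho$, this proves (\ref{eq:key}).
\end{proof}

\section{The Manifolds of Finite Measures} \label{se:finite}

Let $\psi:\R\to(0,\infty)$ be the inverse of the diffeomorphism $y\mapsto y-1+\log y$.
Differentiating, we find that
\begin{equation}
\psi^{(1)}=\frac{\psi}{1+\psi}\in(0,1)\quad\text{and}\quad
\psi^{(2)}=\psi^{(1)}\big(1-\psi^{(1)}\big)^2. \label{eq:psi}
\end{equation}
For a model space $G=W^{k,\Lambda}(\mu)$, the manifold $M$ of \cite{new19} comprises
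the finite measures $P$, equivalent to $\mu$, whose densities $p=dP/d\mu$ satisfy
\[
\phi(P):=p-1+\log p\in G.
\]
Since $\psi$ is positive and Lipschitz, $\psi(a)$ is such a density for every $a\in G$.
So $\phi:M\to G$ is a bijection, and it serves as a global chart.

\begin{lem} \label{le:deriv}
Let $F\in C^\infty(\R;\R)$ satisfy $0<F^{(1)}<1$ and $F^{(2)}=Q(F^{(1)})\ge0$, where $Q$
is a polynomial. Then $F^{(r)}$ is bounded for all $r\ge1$, and belongs to $L^\beta(\R)$
for all $r\ge2$ and $\beta\ge1$. In particular, this is true of $\psi$.
\end{lem}

\begin{proof}
By induction, $F^{(r)}=Q_r(F^{(1)})$ for a polynomial $Q_r$, and so $F^{(r)}$ is
bounded. Moreover, $|F^{(r+1)}|\le\sup_{[0,1]}|Q_r'|\,F^{(2)}$, and $\int F^{(2)}\le1$.
\end{proof}

\section{Special Model Spaces} \label{se:special}

We consider two families of model spaces.
\begin{enumerate}
\item[(S1)] $G_m:=W^{k,\Lambda}(\mu)$, where $\lambda_0\ge\lambda_1\ge k$ and
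$\lambda_j=\lambda_1/j$ for $1\le j\le k$.
\item[(S2)] $G_f:=W^{k,(\lambda_0,\lambda,\ldots,\lambda)}(\mu)$, where $k\ge2$ and
$\lambda_0\ge\lambda\ge k-1$.
\end{enumerate}
In the second case we set $\nu:=(\lambda+1)/k$, and note that
$1\le\nu\le\lambda/(k-1)$.

\subsection{Continuity of the Superposition Operator} \label{se:cont}

\begin{theorem} \label{th:main}
Let $F\in C^k(\R;\R)$ have bounded derivatives of orders $1$ to $k$.
\begin{enumerate}
\item[(i)] The operator $a\mapsto F(a)$ maps $G_m$ continuously into itself.
\item[(ii)] If $F^{(k)}\in L^\nu(\R)$, then it maps $G_f$ continuously into
$W^{k,(\lambda_0,\nu,\ldots,\nu)}(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be the domain in question. Since $F$ is Lipschitz and $\mu$ is finite, the
operator is continuous from $G$ to $L^{\lambda_0}(\mu)$. For $1\le j\le k$, a
{\em monomial of order $j$} is an expression
\[
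T(a)=F^{(r)}(a)\,D^{\sigma_1}a\cdots D^{\sigma_r}a,
\quad\text{where } |\sigma_l|\ge1 \text{ and } \textstyle\sum_l|\sigma_l|=j.
\]
Let $\beta_j:=\lambda_1/j$ in part (i), and $\beta_j:=\nu$ in part (ii). We claim that
every monomial of order $j$ is a continuous map from $G$ to $L^{\beta_j}(\mu)$.

The claim implies the theorem. Indeed, $F(a)$ and the monomials of order less than $k$
are ACL. By the ordinary chain and product rules, their partial derivatives are sums of
monomials of the next order. These are locally integrable by the claim, and so are weak
derivatives by (AC). Thus, for $1\le|s|\le k$, $D^sF(a)$ is a fixed finite sum of
monomials of order $|s|$.

To prove the claim, let $a_n\to a$ in $G$. It suffices to show that every subsequence
has a further subsequence along which $T(a_n)\to T(a)$, and so we may suppose that
$\sum_n\|a_n-a\|_G<\infty$. Then $T(a_n)\to T(a)$ almost everywhere, and
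\[
|D^sa_n|\le h_s:=|D^sa|+\sum_l|D^s(a_l-a)|\in L^{\lambda_{|s|}}(\mu).
\]
By Vitali's convergence theorem, we need only show that $(|T(a_n)|^{\beta_j})$ is
uniformly integrable. (This also shows that $T(a)\in L^{\beta_j}(\mu)$.) Now $|T(a_n)|$
is bounded by a constant multiple of $h_{\sigma_1}\cdots h_{\sigma_r}$. By H\"older's
inequality, this product belongs to $L^{\lambda_1/j}(\mu)$ in part (i), and to
$L^{\lambda/(k-1)}(\mu)\subset L^\nu(\mu)$ in part (ii) if $r<k$.

There remains the case $r=k$ of part (ii), in which every $\sigma_l$ has weight one.
Let $w:=|F^{(k)}|^\nu$, which is continuous, bounded and integrable. Since
$k\nu=\lambda+1$,
\[
|T(a_n)|^\nu\le\sum_{i=1}^dw(a_n)|\partial_ia_n|^{\lambda+1}.
\]
We fix $i$, set $h:=\sum_{1\le|s|\le2}h_s\in L^\lambda(\mu)$ and, for $L>0$, define
\[
v_n:=\sgn(\partial_ia_n)\max\big\{|\partial_ia_n|^\lambda-L^\lambda,\,0\big\}.
\]
This is a locally Lipschitz function of $\partial_ia_n$, and so is ACL. It satisfies
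$v_n\partial_ia_n\ge0$,
\[
|v_n|+|\partial_iv_n|\le(1+\lambda)h^\lambda\indic_{\{h\ge L\}}
\quad\text{and}\quad
|\partial_ia_n|^{\lambda+1}\le(2L)^{\lambda+1}+2v_n\partial_ia_n.
\]
(The last inequality holds because $|v_n|\ge|\partial_ia_n|^\lambda/2$ wherever
$|\partial_ia_n|>2L$.) Lemma \ref{le:key} now shows that, for any measurable set $A$,
\[
\int_Aw(a_n)|\partial_ia_n|^{\lambda+1}d\mu
\le(2L)^{\lambda+1}\mu(A)\sup w+2(1+\lambda)K_w\int_{\{h\ge L\}}h^\lambda\,d\mu.
\]
The right-hand side is finite and does not depend on $n$. It can be made arbitrarily
small by choosing $L$ large, and then $\mu(A)$ small. This is the required uniform
integrability.
\end{proof}

The following contains Propositions 2 and 4 and Corollary 1 of \cite{new19}.

\begin{corol} \label{co:psi}
The superposition operator $a\mapsto\psi(a)$ has the following properties.
\begin{enumerate}
\item[(i)] It maps $G_m$ continuously into itself.
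\item[(ii)] If $k\ge2$ and $\lambda\ge k-1$, it maps $W^{k,\lambda}(\mu)$ continuously
into $W^{k,(\lambda+1)/k}(\mu)$.
\item[(iii)] For any $\lambda_0\ge1$, it maps $G_{ms}:=W^{2,(\lambda_0,1,1)}(\mu)$
continuously into itself.
\item[(iv)] If $G$ is $G_m$ or $G_{ms}$, then $\psi(G)$ is convex.
\end{enumerate}
\end{corol}

\begin{proof}
By Lemma \ref{le:deriv}, Theorem \ref{th:main} applies to $\psi$. This gives part (i),
part (ii) (on taking $\lambda_0=\lambda$), and part (iii) (on taking $k=2$ and
$\lambda=1$).

For part (iv), let $a_0,a_1\in G$ and $y\in(0,1)$. Then $p_i:=\psi(a_i)$ and
$\log p_i=a_i+1-p_i$ belong to $G$, as does $p:=(1-y)p_0+yp_1$. Furthermore,
\[
\log p=\log p_0+f(\log p_1-\log p_0),\quad\text{where } f(z):=\log(1-y+ye^z).
\]
Since $0<f^{(1)}<1$ and $f^{(2)}=f^{(1)}(1-f^{(1)})$, Lemma \ref{le:deriv} and Theorem
\ref{th:main} apply to $f$ as well. So $p-1+\log p\in G$, which means that
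$p\in\psi(G)$.
\end{proof}

\subsection{The Loss of Lebesgue Exponent} \label{se:sharp}

The exponent in Corollary \ref{co:psi}(ii) is optimal. The example below is of the type
introduced in \cite{dahl} and adapted in Proposition 3 of \cite{new19}, which is the
case $\beta=\lambda>1$.

\begin{prop} \label{pr:sharp}
Suppose that (T) holds, and let $k\ge2$, $\lambda\ge1$ and $\beta>(\lambda+1)/k$. There
is a smooth $a\in W^{k,\lambda}(\mu)$ for which $\Emu|\partial_1^k\psi(a)|^\beta=\infty$.
\end{prop}

\begin{proof}
Choose $\gamma$ with $1/(k\beta-1)<\gamma<1/\lambda$, and a smooth function $\varphi$,
supported in $(-1/2,1/2)$, with $\varphi(z)=z$ for $|z|\le1/4$. Let
\[
a(x):=\sum_{n\ge1}A_n\varphi(x_1-n),\quad\text{where } A_n:=\exp(\gamma n^t).
\]
By (T), $\varrho(z)=\exp(-(1+o(1))n^t)$ uniformly for $|z-n|\le1/2$. So, for any $s$,
$\Emu|D^sa|^\lambda$ is at most a constant multiple of
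$\sum_n\exp((\gamma\lambda-1+o(1))n^t)<\infty$. On the slab $|x_1-n|\le1/4$ we have
$\partial_1^k\psi(a)=A_n^k\psi^{(k)}(A_n(x_1-n))$, and so this slab contributes at least
\[
\exp\big((\gamma(k\beta-1)-1+o(1))n^t\big)\int_{-A_n/4}^{A_n/4}|\psi^{(k)}(z)|^\beta dz
\]
to $\Emu|\partial_1^k\psi(a)|^\beta$. Since $\psi$ is not a polynomial, this tends to
infinity with $n$.
\end{proof}

\section{The Manifolds of Probability Measures} \label{se:prob}

We return to the general model space $G=W^{k,\Lambda}(\mu)$. Log-Sobolev embedding is
used in Lemma 4(i) of \cite{new19} to gain one Fr\'echet derivative at borderline
exponents, under the following hypothesis.
\begin{enumerate}
\item[(E1)] Condition (T) holds with $t>1$, and $\lambda_1=\lambda_0$.
\end{enumerate}
Here it can be replaced by (\ref{eq:sup}) and the ordinary Sobolev embedding
$W^{1,1}(B)\subset L^{1+1/d}(B)$ for a cube $B\subset\R^d$ (Theorem 4.12 in
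\cite{adfo}).

\begin{lem} \label{le:ui}
If $1\le q<\lambda_0$, or if $q=\lambda_0$ and (E1) holds, then the family
$\{|u|^q:\|u\|_G\le1\}$ is uniformly integrable.
\end{lem}

\begin{proof}
The first case follows from H\"older's inequality. In the second, $v:=|u|^q$ is ACL and
$\Emu(|v|+|\partial_iv|)\le1+q$. For large $R$ we have $-\varrho'\ge\kappa\varrho$ on
$[R,\infty)$, where $\kappa:=tR^{t-1}$. Hence
$\int_{\max\{y,R\}}^\infty\varrho\le\varrho(y)/\kappa$ for all $y\ge0$. On almost every
line parallel to an axis, (\ref{eq:sup}) with $I=[0,z]$ gives
\[
\int_R^\infty|v(z)|\varrho(z)\,dz
\le\int_R^\infty\!\!\int_0^z(|v|+|v'|)(y)\,dy\,\varrho(z)\,dz
\le\frac1\kappa\int_0^\infty(|v|+|v'|)\varrho\,dy,
\]
and likewise on the negative half-line. So the $\mu$-integral of $v$ outside
$B:=(-R,R)^d$ is at most $d(1+q)/\kappa$, which tends to zero as $R\to\infty$. On $B$,
$\mu$ is comparable with Lebesgue measure, and so the functions $v$ are bounded in
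$L^{1+1/d}(B)$, and hence uniformly integrable there.
\end{proof}

For $1\le\beta\le\lambda_0$, let $N(\beta):=\lfloor\lambda_0/\beta\rfloor$ if (E1)
holds, and $N(\beta):=\lceil\lambda_0/\beta\rceil-1$ otherwise. Let $M_0\subset M$ be
the set of probability measures, and $G_0:=\{a\in G:\Emu a=0\}$.

\begin{prop} \label{pr:smooth}
\begin{enumerate}
\item[(i)] The map $G\ni a\mapsto\psi(a)\in L^\beta(\mu)$ is of class $C^{N(\beta)}$.
Its $j$th derivative at $a$ is
$\Psi_j(a)(u_1,\ldots,u_j):=\psi^{(j)}(a)u_1\cdots u_j$.
\item[(ii)] If $\lambda_0>1$ or (E1) holds, then $M_0$ is a $C^{N(1)}$-embedded
submanifold of $M$, with global chart $P\mapsto\phi(P)-\Emu\phi(P)\in G_0$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\Psi_0(a):=\psi(a)$ is Lipschitz. Let $1\le j\le N(\beta)$ and $q:=j\beta$. By
H\"older's inequality, $\Psi_j(a)$ is a bounded multilinear map and, in operator norm,
\[
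\|\Psi_j(a_n)-\Psi_j(a)\|
\le\sup_{\|u\|_G\le1}\big\|(\psi^{(j)}(a_n)-\psi^{(j)}(a))u\big\|_{L^q(\mu)}.
\]
If $a_n\to a$ in $G$, then $\psi^{(j)}(a_n)-\psi^{(j)}(a)$ is uniformly bounded and
tends to zero in measure, and so the supremum tends to zero by Lemma \ref{le:ui}. Thus
$\Psi_j$ is continuous. The pointwise identity
\[
\Psi_{j-1}(a+u)-\Psi_{j-1}(a)=\int_0^1\Psi_j(a+yu)(u,\,\cdot\,)\,dy
\]
then shows that $\Psi_j$ is the Fr\'echet derivative of $\Psi_{j-1}$, which proves
part (i).

For part (ii) we normalise as in \cite{new16,new19}. The function
$(a,z)\mapsto\Emu\psi(a+z)$ is of class $C^{N(1)}$ on $G_0\times\R$, and $N(1)\ge1$. As
a function of $z$, it has positive derivative and increases from $0$ to $\infty$. By
the implicit function theorem, the unique solution $Z(a)$ of $\Emu\psi(a+Z(a))=1$ is of
class $C^{N(1)}$. So $(a,z)\mapsto a+Z(a)+z$ is a $C^{N(1)}$-diffeomorphism from
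$G_0\times\R$ onto $G$, with inverse
$b\mapsto(b-\Emu b,\;\Emu b-Z(b-\Emu b))$. It takes $G_0\times\{0\}$ onto $\phi(M_0)$.
\end{proof}

\section{Concluding Remarks} \label{se:conclu}

The weight enters the proof of Theorem \ref{th:main} only through the facts that it is
positive and that its level sets along coordinate lines are intervals, which are not
short once the weight has been truncated. There is consequently no distinction between
the cases $t\le1$ and $t>1$. The theorem also holds for Cauchy marginals, for tails
lighter than Gaussian, and for discontinuous unimodal densities. The rate of decay
matters for continuity only in that it must make $\mu$ finite, whereas the extra
Fr\'echet derivative of Proposition \ref{pr:smooth} is obtained from the faster than
exponential decay in (E1).

Similarly, little is required of the deformed exponential. For example, the Kaniadakis
function $\psi_K(z)=z+\sqrt{1+z^2}$, discussed in \cite{new19}, has a bounded first
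derivative, and $\psi_K^{(2)}(z)=(1+z^2)^{-3/2}$ is bounded and integrable together
with all its derivatives. Theorem \ref{th:main} therefore gives parts (i) to (iii) of
Corollary \ref{co:psi} for $\psi_K$ with no further argument.

\end{document}
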